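\documentclass{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}^{\varepsilon}}
\newcommand{\BR}{\mathbf{BR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{A Short Proof that (weak) Calibration is Computationally Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hazan and Kakade showed that a forecaster with weak calibration rate $F$ at
precision $\eps$ can be used to compute a $(4F+22d\eps^{1/3})$-Nash equilibrium
of any $d\times d$ game. We give a short proof, which tests the forecaster
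against the players' gains from deviating and makes no use of fixed points. It
yields a deterministic reduction with error $F+2\eps$, and it also recovers
their theorem for their own algorithm.
\end{abstract}

\section{Introduction}

Suppose we collect all the days on which a forecaster announced a $30\%$ chance
of rain. If it rained on about $30\%$ of them, and likewise for every other
announcement, the forecaster is called \emph{calibrated} \cite{Daw82}. A
randomized forecaster can achieve this on every sequence of outcomes
\cite{FV98}. So can a deterministic one, provided that nearby forecasts are
pooled in a continuous way. This relaxation is known as \emph{weak calibration}
\cite{KF08}.

The main theorem of Hazan and Kakade \cite{HK12} turns any weakly calibrated
forecaster into a randomized algorithm for approximate Nash equilibria. It
follows that efficient weak calibration would give $PPAD\subseteq RP$. Their
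protocol, which comes from Kakade and Foster \cite{KF08}, has both players
respond to a public forecast of their joint action. The analysis replaces the
best response by a continuous map, shows that a typical forecast is nearly a
fixed point of this map, and then converts approximate fixed points into
approximate equilibria. The later Nash dynamics of Foster and Hart
\cite{FH18,FH21} follow the same plan. See \cite[Section 3.3]{Per13} for a
survey.

All three steps can be dropped. The best response to a forecast is
discontinuous, but the \emph{regret} of each action against the forecast is
already Lipschitz, so it can serve as a calibration test. If the players use
exact best responses, the realized regret is zero. By calibration, the regret
that the forecast predicts is then small on average. And a forecast that
predicts small regret has marginals that form an approximate equilibrium. This
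is the entire proof of Theorem~\ref{thm:main}(a), which gives the hardness
result with a stronger conclusion:

\begin{Cor}\label{cor:main}
Fix $c>0$. If some deterministic forecaster on $d$ outcomes guarantees weak
calibration rate $\eps^c$ at each precision $\eps$, using total time polynomial
in $d$ and $1/\eps$, then every problem in $PPAD$ can be solved in deterministic
polynomial time.
\end{Cor}

The theorem in \cite{HK12} is stated for one particular algorithm, which has the
smoothing built in. Theorem~\ref{thm:main}(b) proves that statement too, with
better constants. Here we keep two elementary facts about the smoothing, and a
four-term identity replaces the fixed point analysis.

Several ingredients are due to others. Lipschitz tests, and the rounding of a
forecast to a random nearby vertex, are from \cite{KF08}. Foster and Vohra
\cite{FV97} used exact best responses to calibrated forecasts to reach
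\emph{correlated} equilibria. Tests built from a decision maker's payoffs are
standard in reductions from regret minimization to calibration
\cite{NRRX23,FP26}, and Farina and Perdomo \cite{FP26} also use calibrated
forecasters to solve expected variational inequalities. What we add is the
observation that one such test gives the reduction from Nash equilibria
directly.\footnote{Unconditional lower bounds on the number of rounds are now
known \cite{Pen25,FGMS25}, and they rule out fully polynomial calibration by a
different route. They do not turn a forecaster into an equilibrium algorithm, as
the main theorem does, and we do not use them.}

\section{Calibration}\label{sec:calibration}

We use the definitions of \cite{HK12}. Write $\|\cdot\|$ for the $\ell_1$ norm,
$\Delta_n$ for the set of distributions on $[n]$, and $e_i$ for the point mass
at $i$. In round $t$, a deterministic forecaster $\A$ announces
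$p_t=\A(X_1,\dots,X_{t-1})\in\Delta_n$ and then observes an outcome
$X_t\in\{e_1,\dots,e_n\}$.

Fix a triangulation of $\Delta_n$, with vertex set $V$, whose cells have
diameter at most $\eps$. For $u\in V$, let $\omega_u(p)$ be the barycentric
coordinate of $p$ at $u$ in a cell containing $p$, and zero if $u$ is not a
corner of that cell. The family $\W=\{\omega_u\}$ is said to have
\emph{precision} $\eps$. We need only the following properties:
\begin{equation}\label{eq:cover}
\omega_u(p)\ge0,\qquad \sum_{u\in V}\omega_u(p)=1,\qquad
\omega_u(p)>0\ \Longrightarrow\ \|p-u\|\le\eps .
\end{equation}

\begin{Def}
The weak calibration rate of $\A$ on the outcomes $X_{1:T}$ is
\[
C_T(X_{1:T},\A,\W)=\frac1T\sum_{u\in V}
\left\|\sum_{t=1}^T\omega_u(p_t)(p_t-X_t)\right\| .
\]
\end{Def}

\section{Main Result}

We first fix notation for games, and then state the reduction and its guarantee.

\subsection{Nash equilibria in games}

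A two-player game is a pair of matrices $M_1,M_2\in[0,1]^{d\times d}$. Each
matrix has its owner's actions as rows, so player $s$ earns $x^\top M_s q$ by
playing $x\in\Delta_d$ against $q\in\Delta_d$. (In the notation of \cite{HK12},
$M_1=U_1$ and $M_2=U_2^\top$.) The largest gain from a deviation at the pair
$(x,y)$ is
\[
\gap(x,y)=\max_{k\in[d]}\ \max\left\{(e_k-x)^\top M_1y,\ \
(e_k-y)^\top M_2x\right\}\ \ge\ 0,
\]
and $(x,y)$ is an \emph{$\eta$-Nash equilibrium} if $\gap(x,y)\le\eta$. For
$x,x'\in\Delta_d$, the vector $M_s^\top(x'-x)$ has entries in $[-1,1]$, so
\begin{equation}\label{eq:lip}
\left|(x'-x)^\top M_s(q-q')\right|\le\|q-q'\| .
\end{equation}

The one outside result that we use is needed only for Corollary~\ref{cor:main}.

\begin{Thm}[\cite{CDT09}]\label{thm:ppad}
If an $\eta$-Nash equilibrium of every two-player game with rational payoffs in
$[0,1]$ can be found in time polynomial in the input size and $1/\eta$, then
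every problem in $PPAD$ can be solved in polynomial time.
\end{Thm}

\subsection{Computing equilibria with a forecaster}

The forecaster is run on the $d^2$ outcomes $(i,j)\in[d]\times[d]$. A forecast
$p$ has marginals $[p]_1,[p]_2\in\Delta_d$, and the triangle inequality gives
$\|[p]_s-[p']_s\|\le\|p-p'\|$. Our reduction is Algorithm~\ref{alg:exact}.

Algorithm~\ref{alg:smooth} is the reduction of \cite{HK12}. To define it, let
$\BR_s(q)$ be a maximizer of $x^\top M_sq$ over $x\in\Delta_d$, with ties broken
by any fixed measurable rule, and let $\Pi$ be the Euclidean projection onto
$\Delta_d$. The \emph{smooth best response} is
\[
\BR_{s,\delta}(q)=\E_z\left[\BR_s(\Pi(q+z))\right],
\qquad z\text{ uniform on }[-\delta,\delta]^d ,
\]
and we write
$\BR_\delta(p)=\left(\BR_{1,\delta}([p]_2),\,\BR_{2,\delta}([p]_1)\right)$.

\begin{algorithm}[t]
\caption{Reduction with exact best responses}\label{alg:exact}
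\begin{algorithmic}
\FOR{$t=1,\dots,T$}
\STATE Get the forecast $p_t=\A(X_1,\dots,X_{t-1})$.
\STATE Let $i_t$ be a best action for player 1 against $[p_t]_2$.
\STATE Let $j_t$ be a best action for player 2 against $[p_t]_1$.
\STATE Let $X_t$ be the outcome $(i_t,j_t)$.
\ENDFOR
\RETURN the pair $([p_t]_1,[p_t]_2)$ with the smallest gap.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Reduction with smooth best responses \cite{HK12}}\label{alg:smooth}
\begin{algorithmic}
\FOR{$t=1,\dots,T$}
\STATE Get the forecast $p_t=\A(X_1,\dots,X_{t-1})$.
\STATE Draw the outcome $X_t$ from
$\BR_{1,\delta}([p_t]_2)\times\BR_{2,\delta}([p_t]_1)$.
\ENDFOR
\STATE Draw $\tau\in[T]$ uniformly, and then $v\in V$ with probability
$\omega_v(p_\tau)$.
\RETURN $\BR_\delta(v)$.
\end{algorithmic}
\end{algorithm}

\begin{Thm}\label{thm:main}
Let $\A$ be a deterministic forecaster on $d^2$ outcomes, and let
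$F=F(d^2,\W,T)$ be an upper bound on $C_T(X_{1:T},\A,\W)$ valid for all
$X_{1:T}$.
\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:exact} always returns an $(F+2\eps)$-Nash
equilibrium.
\item[(b)] For every $\delta>0$, the output of Algorithm~\ref{alg:smooth} has
expected gap at most $F+d\delta+\eps+\eps/\delta$. In particular, if $\eps\le1$
and $\delta=\eps^{1/3}$, it is a $(4F+12d\eps^{1/3})$-Nash equilibrium with
probability at least $3/4$.
\end{enumerate}
\end{Thm}

Part (b) contains the main theorem of \cite{HK12}, which assumes $d>2$ and
$\eps<1/d^3$ and gives error $4F+22d\eps^{1/3}$ with probability above $1/2$.
Part (a) gets a better guarantee from the same forecaster in the same number of
rounds, and it is all that the hardness result requires.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume $c\le1$. Given a game and an accuracy $\eta\in(0,1)$, take
$\eps=1/\lceil(3/\eta)^{1/c}\rceil$ and run Algorithm~\ref{alg:exact}. Its
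output has gap at most $\eps^c+2\eps\le\eta$. The forecaster's total time, and
hence also $T$, is polynomial in $d$ and $1/\eta$. The reduction adds $O(d^2)$
arithmetic operations per round. Now apply Theorem~\ref{thm:ppad}.
\end{proof}

\section{Analysis}

Calibration enters both parts of the theorem through one application of
H\"older's inequality. After stating it, we record two facts about smoothing,
which are used only in part (b).

\subsection{Calibration against test vectors}

Given a run of either algorithm, draw $\tau\in[T]$ uniformly and then $v\in V$
with probability $\omega_v(p_\tau)$. By \eqref{eq:cover}, we always have
$\|p_\tau-v\|\le\eps$.

\begin{Lem}\label{lem:test}
For every run, and every choice of vectors $h_u\in[-1,1]^{d\times d}$ indexed by
$u\in V$,
\[
\Big|\E_{\tau,v}\ip{h_v}{p_\tau-X_\tau}\Big|\le F .
\]
\end{Lem}

\begin{proof}
The expectation equals
$\frac1T\sum_u\ip{h_u}{\sum_t\omega_u(p_t)(p_t-X_t)}$, and
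$|\ip{h_u}{w}|\le\|w\|$ for every $w$.
\end{proof}

\subsection{Smooth best responses}

The next lemma sharpens two lemmas of \cite{HK12} and rests on the same ideas.
The overlapping cubes argument also appears in \cite{KV05}.

\begin{Lem}\label{lem:smooth}
For $q,q'\in\Delta_d$, $k\in[d]$ and $s\in\{1,2\}$,
\[
\left(e_k-\BR_{s,\delta}(q)\right)^\top M_sq\le d\delta
\qquad\text{and}\qquad
\|\BR_{s,\delta}(q)-\BR_{s,\delta}(q')\|\le\frac{\|q-q'\|}{\delta}.
\]
\end{Lem}

\begin{proof}
Let $\tilde q=\Pi(q+z)$. Projection does not increase Euclidean distances, so
$\|\tilde q-q\|\le\sqrt d\,\|z\|_2\le d\delta$. Since
$(e_k-\BR_s(\tilde q))^\top M_s\tilde q\le0$, inequality \eqref{eq:lip} gives
$(e_k-\BR_s(\tilde q))^\top M_sq\le d\delta$. Averaging over $z$ proves the
first claim.

The second claim compares the averages of one $\Delta_d$-valued function over
two cubes of side $2\delta$, centered at $q$ and $q'$. Their common part
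cancels. By a union bound over coordinates, the rest of each cube is at most a
fraction $\sum_j|q_j-q'_j|/(2\delta)$ of its volume. So each cube contributes at
most $\|q-q'\|/(2\delta)$ to the norm of the difference.
\end{proof}

\section{Proof (of Theorem~\ref{thm:main})}

In each part we bound the gap by a test of the kind in Lemma~\ref{lem:test}.
Neither part depends on the other.

\begin{proof}[Proof of part (a)]
Define the regret of the outcome $(i,j)$ against a forecast $p$ as
\[
r_p(i,j)=\max_{k\in[d]}\ \max\left\{(e_k-e_i)^\top M_1[p]_2,\ \
(e_k-e_j)^\top M_2[p]_1\right\}\ \in[0,1].
\]
By \eqref{eq:lip}, each entry of $r_p$ is a $1$-Lipschitz function of $p$. Then
\[
\gap([p_\tau]_1,[p_\tau]_2)
\ \le\ \ip{r_{p_\tau}}{p_\tau}
\ =\ \ip{r_{p_\tau}}{p_\tau-X_\tau}
\ \le\ \ip{r_v}{p_\tau-X_\tau}+2\eps .
\]
The first step holds because a maximum of averages over $(i,j)\sim p_\tau$ is at
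most the average of the maximum. The second holds because $i_\tau$ and $j_\tau$
are best responses, so that $r_{p_\tau}(i_\tau,j_\tau)=0$. The third uses
$\|p_\tau-v\|\le\eps$ and $\|p_\tau-X_\tau\|\le2$.

By Lemma~\ref{lem:test}, the right side has expectation at most $F+2\eps$. Hence
some round has gap at most $F+2\eps$.
\end{proof}

\begin{proof}[Proof of part (b)]
For each vertex $u$, we test the most profitable deviation from the pair
$(x,y)=\BR_\delta(u)$. Suppose that it is player 1's move to action $k$. Put
$a=M_1^\top(e_k-x)\in[-1,1]^d$ and $h_u(i,j)=a_j$, so that
$\gap(x,y)=a^\top y$. (If the deviation is player 2's, exchange the roles of the
players here and below.) The vector $h_u$ does not depend on the run.

Let $\bar X_t=\E[X_t\mid X_1,\dots,X_{t-1}]$, whose second marginal is
$\BR_{2,\delta}([p_t]_1)$. Whenever $\|p_t-u\|\le\eps$,
\[
a^\top y
=\underbrace{a^\top[u]_2}_{\le\,d\delta}
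+\underbrace{a^\top([p_t]_2-[u]_2)}_{\le\,\eps}
+\underbrace{a^\top(y-[\bar X_t]_2)}_{\le\,\eps/\delta}
+\underbrace{a^\top([\bar X_t]_2-[p_t]_2)}_{=\,\ip{h_u}{\bar X_t-p_t}} .
\]
The first and third bounds are the two claims of Lemma~\ref{lem:smooth}, since
$x=\BR_{1,\delta}([u]_2)$ and $y=\BR_{2,\delta}([u]_1)$. Taking $(t,u)=(\tau,v)$
gives
\[
\E\gap(\BR_\delta(v))\ \le\ d\delta+\eps+\eps/\delta
+\E\ip{h_v}{\bar X_\tau-p_\tau}.
\]
For fixed $t$ and $u$, the weight $\omega_u(p_t)$ is determined by
$X_1,\dots,X_{t-1}$, so $\E[\omega_u(p_t)\bar X_t]=\E[\omega_u(p_t)X_t]$. The
last term above therefore equals $\E\ip{h_v}{X_\tau-p_\tau}$, which is at most
$F$ by Lemma~\ref{lem:test}.

For $\eps\le1$ and $\delta=\eps^{1/3}$, the expected gap is thus at most
$F+3d\eps^{1/3}$. By Markov's inequality, the gap exceeds four times this bound
with probability at most $1/4$.
\end{proof}

\section{Discussion and Open Problems}

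The reduction needs a continuous test, but it does not need continuous play.
Algorithm~\ref{alg:smooth} depends on smoothing because it returns a response to
a forecast. Pure responses would fail there: in matching pennies with payoffs in
$\{0,1\}$, every pair of pure strategies has gap $1$. Algorithm~\ref{alg:exact}
avoids the difficulty by returning the marginals of the forecast itself, and it
never needs access to the triangulation.

We close with two questions that this argument does not address.
\begin{itemize}
\item Both algorithms see $p_t$ before choosing $X_t$. Which search problems can
be reduced to calibration when the forecaster keeps its coins hidden?
\item Randomized forecasters reach any fixed accuracy in a number of rounds
polynomial in $d$ \cite{Pen25}. Can a deterministic forecaster with unlimited
computation do the same for the weak calibration rate?
\end{itemize}

\end{document}
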